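\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\bC}{\overline C}
\newcommand{\bA}{\overline A}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Delaunay cells and nef divisors on the moduli space of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $A_g$ be the moduli space of complex principally polarized abelian
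$g$-folds, $g\ge 2$, and $M$ the class of modular forms of weight $1$.
Put $X=\Z^g$ and let $\bC(X)$ be the cone of positive semi-definite real
quadratic forms on $X$ with rational radical. An admissible decomposition
$\Sigma$ of $\bC(X)$ gives a toroidal compactification $A_g^\Sigma$
\cite{AMRT}. A \emph{support function} is a $GL(X)$-invariant function $\phi$
on $\bC(X)$ that is linear on every cone of $\Sigma$. It gives a boundary
divisor $D_\phi$, whose multiplicity on the stack along the component
belonging to a ray of $\Sigma$ is the value of $\phi$ at the primitive
integral form on that ray. If $\phi$ is concave and has the maximal cones as
its domains of linearity, then $aM-D_\phi$ is ample for large $a$. The question
is how large $a$ must be.

Shepherd-Barron \cite{SB} answered this for the perfect cone compactification,
where the threshold is $12$. Here we consider all toroidal compactifications,
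and in particular the second Voronoi compactification $A_g^V$.

Write $\langle T,Q\rangle=\tr(TQ)$, and let $\xi$ denote a primitive linear
form on $X$. The following three functions are concave and take the value $1$
at $\xi^2$:
\begin{align*}
\phi_P(Q)&=\min\{\langle T,Q\rangle:\ \langle T,\xi^2\rangle\ge1
\text{ for all }\xi\},\\
\phi_V(Q)&=\frac{6}{(g+1)(g+2)}\sum_\Delta\vol(\Delta)
\sum_{e\text{ edge of }\Delta}Q(e),\\
\phi_E(Q)&=2^{1-g}\sum_{c\in X/2X}\ \min_{x\in c}Q(x).
\end{align*}
In the second formula $\Delta$ runs over the simplices, modulo translation, of
a Delaunay triangulation for $Q$. The domains of linearity of these functions
form the perfect cone, the second Voronoi and the iso-edge \cite{DK}
decompositions. We write $D_P,D_V,D_E$ for the divisors.

\begin{theorem}\label{main1}
Let $\phi$ be any rational convex combination of $\phi_P,\phi_V,\phi_E$. On the
compactification defined by the domains of linearity of $\phi$, the class
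$aM-D_\phi$ is nef exactly when $a\ge12$ and ample exactly when $a>12$. In
particular this holds for $aM-D_V$ on $A_g^V$, for every $g$.
\end{theorem}

The case $\phi=\phi_P$ is the main theorem of \cite{SB} over $\C$.

The Picard number of $A_g^V$ already exceeds $2$ for $g=4$, and one wants to know the nef
cone in the other directions too. Let $C_1$ be the closure of the curve traced
out by multiplying a fixed abelian $(g-1)$-fold by a moving elliptic curve.

\begin{theorem}\label{main2}
There is a neighbourhood of $12M-D_V$ in $\NS(A_g^V)\otimes\R$ in which a class
is nef exactly when its degree on $C_1$ is non-negative. So $C_1$ spans an
extremal ray of $\overline{NE}(A_g^V)$, this ray is dual to a facet of the nef
cone, and it contains every curve on which $12M-D_V$ vanishes.
\end{theorem}

Both results come from a criterion that applies to every toroidal
compactification. For $Q\in\bC(X)$ put
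$$d_Q(x)=\min_{z\in X}Q(x-z),\qquad I(Q)=\int_{X_\R/X}d_Q(x)\,dx,$$
where the torus has volume $1$. So $I(Q)$ is the second moment of the Voronoi
cell, and $I(\xi^2)=1/12$. For a primitive sublattice $L\subset X$ let $Q|L$ be
the restriction and let $Q/L\in\bC(X)$ be the quotient form,
$(Q/L)(x)=\min_{y\in L_\R}Q(x+y)$.

\begin{theorem}\label{main3}
Let $\Sigma$ be any admissible decomposition and $\phi$ a concave support
function. Suppose that
\begin{equation}\label{star}
\phi(Q)\le\phi(Q/L)+a\,I(Q|L)\tag{$*$}
\end{equation}
whenever $Q$ spans a ray of $\Sigma$ and $L\subset X$ is primitive. Then
$aM-D_\phi$ is nef on $A_g^\Sigma$.
\end{theorem}

For given $\phi$ and $a$ this is a finite set of conditions. Concavity alone does not give the threshold
$12$, even for a classical compactification. Igusa's central cone
compactification \cite{I1} is defined by
$$\phi_C(Q)=\min\{\langle T,Q\rangle:\ T\text{ half-integral and positive
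definite}\},$$
and again $\phi_C(\xi^2)=1$.

\begin{theorem}\label{main4}
If $aM-D_{\phi_C}$ is nef on the central cone compactification, then
$a\ge12+4\lfloor(g-1)/8\rfloor$.
\end{theorem}

Hulek \cite{H} found the nef cone of $A_g^V$ for $g\le3$, and conjectured that
for all $g$ it consists of the classes $aM-bD$ with $a\ge12b\ge0$. For $g\ge4$
the boundary is reducible, so that multiplicities have to be chosen. Theorem
\ref{main1} proves the conjectured inequalities in the plane spanned by $M$ and
$D_V$. The function $\phi_V$ comes from the secondary polytope construction by
which Alexeev \cite{A} proved that $A_g^V$ is projective. Hulek and Sankaran
\cite{HS} determined the whole nef cone of $A_4^V$, and I know of no earlier
determination of a threshold for an ample class on $A_g^V$ with $g\ge5$. The sequel
\cite{SB2} to \cite{SB} finds the exceptional locus of $12M-D_P$ and proves
semi-ampleness in positive characteristic; it too concerns only the perfect
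cone compactification.

The results here fall short of the whole nef cone of $A_g^V$ for $g\ge5$. I
cannot decide whether $aM-D_\phi$ is nef there for \emph{every} concave $\phi$
with $a\ge12\phi(\xi^2)$. Also, unlike \cite{SB}, this paper works only over
$\C$.

\section{Curves on a toroidal compactification}

Fix $\Sigma$. A maximal cone $\sigma$ determines a symmetric matrix $T_\sigma$
with $\phi=\langle T_\sigma,\cdot\rangle$ on $\sigma$.

\begin{lemma}\label{concave}
If $\phi$ is concave, then $\phi=\min_\sigma\langle T_\sigma,\cdot\rangle$ and
every $T_\sigma$ is positive semi-definite. So $\phi$ is non-negative,
monotone and superadditive.
\end{lemma}

\begin{proof}
The first statement is concavity. It shows that the quadratic form
$\xi\mapsto\langle T_\sigma,\xi^2\rangle$ is bounded below, by the constant
$\phi(\xi^2)$, on primitive vectors. Since $g\ge2$, every open cone contains
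arbitrarily long primitive vectors, so this form takes no negative values.
\end{proof}

Nefness can be tested on a finite cover. We use the compactification $\bA$
defined by $\Sigma$ at a level $n\ge3$, and keep the names $M$ and $D_\phi$ for
the pullbacks. Regard a period matrix $\tau$ as a complex symmetric form on
$X$, and put $Y=\Im\tau$. For a cone $\sigma$ let $L_\sigma\subset X$ be the
common radical of its members. Let $J_\sigma\subset Sp_{2g}(\Z)$ be the Jacobi
group, consisting of the elements that preserve the corresponding boundary
component and act trivially on $X/L_\sigma$. We need the following parts of the
construction (\cite{AMRT}, Chapter III, or \cite{N}).

\smallskip
\noindent(a) Suppose that $Y|L_\sigma$ is positive definite and that $Q$ is in
the relative interior of $\sigma$. As $s\to\infty$ the image of $\tau+isQ$
tends to a point $[\tau]_\sigma$ of $\bA$, which depends only on $\tau$ modulo
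$\C\sigma$. These points form a stratum $Z_\sigma$, and every stratum of $\bA$
is a translate of some $Z_\sigma$ under $Sp_{2g}(\Z)$. Since $n\ge3$, two
representatives of one point differ, modulo $\C\sigma$, by an element of
$J_\sigma$.

\noindent(b) $J_\sigma$ commutes with translation by $\C\sigma$ and preserves
$Y/L_\sigma$. It acts on $\tau|L_\sigma$ through $Sp_{2h}(\Z)$, where $h$ is
the rank of $L_\sigma$, and the factors of automorphy in degrees $g$ and $h$
agree.

\noindent(c) Near a point of $Z_\sigma$, $\bA$ is locally the product of a
manifold and the affine torus embedding defined by $\sigma$. In this chart the
constant function $1$ generates $M$, and $D_\phi$ has the equation
$e_T=\exp(2\pi i\langle T,\tau\rangle)$, for any $T$ that agrees with $\phi$ on
$\sigma$. (This may involve real powers, but only $|e_T|$ will be used.)
\smallskip

\begin{lemma}\label{C1}
$M.C_1=1/12$ and $D_\phi.C_1=\phi(\xi^2)$.
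\end{lemma}

\begin{proof}
The curve $C_1$ has a single cusp, at the ray through $\xi^2$, and the
discriminant has weight $12$ and a simple zero there. Now use (c).
\end{proof}

Let $f:C\to\bA$ be a morphism from a smooth projective curve. After
translating, the complement $C^0$ of a finite set maps into some $Z_\sigma$.
Put $L=L_\sigma$. The case $\sigma=0$, $L=X$ is that of a curve meeting the
interior.

Let $p\in C\setminus C^0$, with local co-ordinate $t$. Some element of
$Sp_{2g}(\Z)$ moves $f(p)$ into a stratum $Z_{\sigma_p}$, and so moves
$Z_\sigma$ to the stratum of a face of $\sigma_p$. After correcting it by
elements of the congruence subgroup and of $GL(X)$, we can assume that this
face is $\sigma$ and that the element lies in $J_\sigma$. In the chart (c) a
meromorphic map from a punctured disc to a torus orbit is a cocharacter times a
unit. So in these co-ordinates
\begin{equation}\label{local}
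f(t)=\Big[\frac{\log t}{2\pi i}\,Q_p+\tau_p(t)\Big]_\sigma .
\end{equation}
Here $Q_p$ is in the relative interior of $\sigma_p$, the matrix $\tau_p$ is
holomorphic at $t=0$, and $\Im\tau_p(0)$ is positive definite on $\rad Q_p$.
Put $s=-\frac1{2\pi}\log|t|$. Then there are constants $s_0$ and $\epsilon>0$
such that, for small $t$,
\begin{equation}\label{growth}
Y=sQ_p+O(1),\qquad Y\ge(s-s_0)Q_p+\epsilon\cdot\mathrm{Id}.
\end{equation}

It is observed in \cite{SB} that the negative of the boundary restricts to a
polarization on the abelian schemes that occur as strata. The next result
measures the degeneration of its invariant metric; compare \cite{BBHJ} for
such singularities on the universal abelian variety.

\begin{proposition}\label{degree}
Suppose that $\phi$ is concave, and let $T$ be the matrix belonging to a
maximal cone that contains $\sigma$. Then
$$D_\phi.C=\sum_p\big(\phi(Q_p)-\langle T,Q_p/L\rangle\big)-\kappa,$$
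where $\kappa\ge0$ is the integral over $C^0$ of the curvature of the metric
\eqref{weight} below.
\end{proposition}

\begin{proof}
Take $Q$ in the relative interior of $\sigma$. Give a local section $F$ of
$\mathcal O(-D_\phi)$ the norm
$$\|F\|=\lim_{r\to\infty}|F(\tau+irQ)|\,
\exp\big(2\pi\langle T,(Y+rQ)/L\rangle\big)$$
at $[\tau]_\sigma$. By (a) and (b) this is well defined, and the formula is
unchanged by $J_\sigma$. If $T'$ agrees with $\phi$ on $\sigma$, then, since
$(Y+rQ)/L=Y/L+rQ$, the local generator $e_{T'}$ has weight
\begin{equation}\label{weight}
u=-\log\|e_{T'}\|=2\pi\big(\langle T',Y\rangle-\langle T,Y/L\rangle\big).
\end{equation}
For fixed $x$, the number $(Y/L)(x)$ is a minimum of linear functions of $Y$.
Since $T$ is positive semi-definite, $u$ is a convex function of $\Im\tau$.
Therefore $u$ is subharmonic on $C^0$.

At $p$, choose $T'$ to agree with $\phi$ on $\sigma_p$, so that $e_{T'}$ is a
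generator at $p$ also. Choose a complement to $L_\R$ that is orthogonal to it
for $Q_p$. In this splitting the off-diagonal block of $Y$ and the inverse of
$Y|L$ are both bounded, by \eqref{growth}. So $Y/L=s\,(Q_p/L)+O(1)$, and
$$u=\nu_p\log|t|+O(1),\qquad \nu_p=\langle T,Q_p/L\rangle-\phi(Q_p).$$
The bounded subharmonic function $u-\nu_p\log|t|$ extends over $p$, and its
Laplacian has no mass at $p$. Normalize $dd^c$ so that $dd^c\log|t|$ is the
unit point mass. Then $-D_\phi.C=\int_{C^0}dd^cu+\sum_p\nu_p$.
\end{proof}

\section{$aM-D_\phi$ is nef}

The proof of Theorem \ref{main3} has three steps.

\smallskip
\noindent(1) Products of theta constants bound $M.C$ from below by
$\sum_pI(Q_p|L)$.

\noindent(2) By concavity, \eqref{star} spreads from the rays of $\Sigma$ to
all forms, and in particular to the $Q_p$.

\noindent(3) Then \eqref{star} compares the bound in (1), term by term, with
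Proposition \ref{degree}.
\smallskip

The inequality in (1) is known. It follows from the function field version of
the formula of de Jong and Shokrieh for the height of a theta divisor
(\cite{JS}, \S1.6), where $I$ is called the tropical moment. We give a direct
proof, by the averaging over torsion characteristics used by Weissauer
\cite{W}. Keep the notation of \eqref{local}.

\begin{proposition}\label{theta}
$M.C\ge\sum_pI(Q_p|L)$.
\end{proposition}

\begin{proof}
Identify $L$ with $\Z^h$. We can assume that $h>0$, since $M$ is nef. The
matrix $w=\tau|L$ is a holomorphic function on the universal cover of $C^0$.
Let $N$ be even, and for $(\alpha,\beta)\in(\frac1N\Z/\Z)^{2h}$ consider
$$\theta_{\alpha,\beta}(w)=\sum_{z\in\Z^h}
\exp\big(\pi i\,w(z+\alpha)+2\pi i\,(z+\alpha)\cdot\beta\big).$$
By the transformation formula (\cite{I2}, Chapter V), the $8N^2$-th powers of
these functions are permuted by $Sp_{2h}(\Z)$, acting in weight $4N^2$.

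Let $S_N$ be the set of characteristics for which $\theta_{\alpha,\beta}(w)$ is
not identically zero on the universal cover. It is preserved by monodromy. So,
by (b), $\prod_{S_N}\theta_{\alpha,\beta}^{8N^2}$ is a non-zero section over
$C^0$ of $M^{\otimes4N^2|S_N|}$. For a fixed value of $w$,
$\theta_{\alpha,\beta}(w)$ vanishes only if $w\alpha+\beta$ is on the theta
divisor, which is closed and of measure zero. Hence $|S_N|/N^{2h}\to1$ as
$N\to\infty$.

In the co-ordinates at $p$, \eqref{growth} gives
$$|\theta_{\alpha,\beta}(w)|\le e^{-\pi(s-s_0)d_{Q_p|L}(\alpha)}
\sum_ze^{-\pi\epsilon|z+\alpha|^2}
=O\big(|t|^{\frac12d_{Q_p|L}(\alpha)}\big).$$
So the section extends over $p$. Counting its zeroes gives
$$|S_N|\,M.C\ \ge\ \sum_p\ \sum_{(\alpha,\beta)\in S_{N,p}}d_{Q_p|L}(\alpha),$$
where $S_{N,p}$ is $S_N$ written in the co-ordinates at $p$. Divide by $N^{2h}$
and let $N\to\infty$. The inner sums tend to the integrals $I(Q_p|L)$.
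\end{proof}

\begin{lemma}\label{rays}
Let $\phi$ be a concave support function.

\noindent{\rm(i)} For $Q=\xi^2$, \eqref{star} holds for all $L$ exactly when
$a\ge12\phi(\xi^2)$.

\noindent{\rm(ii)} If \eqref{star} holds for all $L$ on the rays of $\Sigma$,
then it holds on all of $\bC(X)$.

\noindent{\rm(iii)} Let $\bar Q$ be the definite form induced by $Q$ on
$\bar X=X/\rad Q$, and $\bar L$ the saturation of the image of $L$. Then $Q/L$
is the pullback of $\bar Q/\bar L$, and $I(Q|L)\ge I(\bar Q|\bar L)$.

\noindent{\rm(iv)} For fixed $Q$, only finitely many primitive
$\bar L\subset\bar X$ have $I(\bar Q|\bar L)$ below a given bound.
\end{lemma}

\begin{proof}
(i) If $\xi$ vanishes on $L$, then $Q/L=Q$ and $Q|L=0$. Otherwise $Q/L=0$, and
$\xi|L$ is $k$ times a primitive form for some $k\ge1$, so that
$I(Q|L)=k^2/12$.

(ii) The form $\xi^2$ spans a ray of any $\Sigma$, so $a\ge0$ by (i). We have
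$(Q_1+Q_2)/L\ge Q_1/L+Q_2/L$ and $d_{Q_1+Q_2}\ge d_{Q_1}+d_{Q_2}$. By Lemma
\ref{concave}, the right side of \eqref{star} is therefore superadditive in
$Q$. It is also homogeneous, while the left side is linear on each cone.

(iii) The first statement is clear. The second holds because the distance to a
sublattice of finite index in $\bar L$ is at least the distance to $\bar L$.

(iv) Among bodies of given volume the ball has the least second moment. So a
bound on $I(\bar Q|\bar L)$ bounds the determinant of $\bar Q|\bar L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Apply in turn Proposition \ref{degree}, Lemma \ref{concave}, Lemma
\ref{rays}(ii) and Proposition \ref{theta}. For every curve $C$ we get
$$D_\phi.C\le\sum_p\big(\phi(Q_p)-\phi(Q_p/L)\big)
\le a\sum_pI(Q_p|L)\le a\,M.C.\qedhere$$
\end{proof}

\begin{corollary}\label{perfect}
$\phi_P$ satisfies \eqref{star} with $a=12$, for all $Q$ and $L$.
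\end{corollary}

\begin{proof}
Every ray of the perfect cone decomposition is spanned by some $\xi^2$, so
Lemma \ref{rays}(i) and (ii) apply.
\end{proof}

\section{The second Voronoi compactification}

The rays of the second Voronoi decomposition are not known in general. So we
prove \eqref{star} for all forms at once, by a randomized rounding argument.

For $Q\in\bC(X)$ and $x\in X_\R$ put
$$v_Q(x)=\inf\ \E\,Q(Z-x),$$
where $Z$ runs over the random points of $X$ that take finitely many values and
have mean $x$. Call $Z$ \emph{optimal} if it attains the infimum. The function
$v_Q$ is $X$-periodic.

Suppose that $Q$ is definite and that $x$ is in a Delaunay cell whose
circumscribed sphere has centre $c$ and radius $\rho$. No lattice point is
inside this sphere, so
$$\E\,Q(Z-x)=\E\,Q(Z-c)-Q(x-c)\ge\rho^2-Q(x-c).$$
Equality holds exactly when all values of $Z$ are vertices of the cell. So
$v_Q$ is continuous, and \emph{the values of an optimal $Z$ lie on a sphere}.

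\begin{lemma}\label{formulae}
We have
$$\phi_V(Q)=6\int_{X_\R/X}v_Q(x)\,dx,\qquad
\phi_E(Q)=2^{3-g}\sum_{x\in\frac12X/X}d_Q(x).$$
Both are concave support functions for the second Voronoi decomposition, and
the domains of linearity of $\phi_V$ are exactly its maximal cones.
\end{lemma}

\begin{proof}
A maximal cone $\sigma$ corresponds to a Delaunay triangulation. If $x$ has
barycentric co-ordinates $\lambda_i$ in a simplex with vertices $z_i$, let
$Z=z_i$ with probability $\lambda_i$. This is optimal for $Q$ in the interior
of $\sigma$, and so for all $Q\in\sigma$. Hence
$v_Q(x)=\sum_{i<j}\lambda_i\lambda_jQ(z_i-z_j)$ on $\sigma$. The mean of
$\lambda_i\lambda_j$ over the simplex is $1/((g+1)(g+2))$, which gives the first
formula. The second is the definition of $\phi_E$, rescaled. For
$x\in\frac12X$ we have $v_Q(x)=d_Q(x)$, since $x$ is the midpoint of two
nearest lattice points.

Now $v_Q(x)$ is concave in $Q$, being an infimum of linear functions, and is
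linear on each $\sigma$. If $Q$ is interior to a different maximal cone, then
the $Z$ attached to $\sigma$ fails to be optimal for an open set of $x$. So
$\langle T_\sigma,Q\rangle>\phi_V(Q)$, which proves the last statement.
\end{proof}

These formulae define $\phi_V$ and $\phi_E$ on lattices of any rank,
compatibly with pullback along surjections.

\begin{proposition}\label{rounding}
$\phi_V$ and $\phi_E$ satisfy \eqref{star} with $a=12$, for all $Q$ and $L$.
\end{proposition}

\begin{proof}
By Lemma \ref{rays}(iii) we can assume that $Q$ is definite. Write
$X=X'\oplus L$ and complete the square:
$$Q(x,y)=Q'(x)+Q''(y+bx),$$
where $Q'=Q/L$, $Q''=Q|L$ and $b:X'_\R\to L_\R$ is linear. Let $F$ be the
Voronoi cell of $(L,Q'')$. It is a symmetric fundamental domain for $L$.

Fix $(x,y)$. Let $Z'$ be optimal for $Q'$ and $x$, and let $U$ be uniform on
$F$ and independent of $Z'$. Define $Z''\in L$ and $W\in F$ by
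$$y+b(x-Z')+U=Z''+W.$$
Given $Z'$, the point $W$ is uniform on $F$. So $\E U=\E W=0$, and
$Z=(Z',Z'')$ has mean $(x,y)$. Since $Z''-y+b(Z'-x)=U-W$, we get
$$v_Q(x,y)\le\E\,Q\big(Z-(x,y)\big)=v_{Q'}(x)+\E\,Q''(U-W).$$
Now let $y$ be uniform modulo $L$. Then $W$ is independent of $U$, so
\begin{equation}\label{fibre}
\int_{L_\R/L}v_Q(x,y)\,dy\le v_{Q'}(x)+2I(Q'').
\end{equation}
Integrating over $x$ proves \eqref{star} for $\phi_V$. In particular, taking
the whole lattice to be $L$, we have $\int v_{Q''}\le2I(Q'')$.

For $\phi_E$, let $G(y)$ be the average of $d_{Q''}(y+m)$ over
$m\in\frac12L/L$. Then $G$ is $\frac12L$-periodic with mean $I(Q'')$, and
$G-Q''$ is concave. Let $Z\in L$ be optimal for $Q''$ and a point
$y'\in L_\R$. Jensen's inequality, applied to $y+\frac12Z$, gives
$$G(y+\tfrac12y')\ge G(y)-\tfrac14v_{Q''}(y').$$
Integrating over $y'$ shows that, for every $y$,
$$G(y)\le I(Q'')+\tfrac14\int v_{Q''}\le\tfrac32I(Q'').$$
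Represent each class in $\frac12X'/X'$ by a shortest vector $x$. Then
$$d_Q(x,m)\le d_{Q'}(x)+d_{Q''}(m+bx).$$
Averaging over $x$ and $m$ and multiplying by $8$ proves \eqref{star} for
$\phi_E$.
\end{proof}

The bound on $G$ is a relative of Magazinov's inequality $\max d_Q\le3I(Q)$
\cite{Ma}.

\begin{proof}[Proof of Theorem \ref{main1}]
By Corollary \ref{perfect} and Proposition \ref{rounding}, $\phi$ satisfies
\eqref{star} with $a=12$. So $aM-D_\phi$ is nef for $a\ge12$. By the
projectivity criterion (\cite{AMRT}, IV.2, or \cite{FC}, V.5), $-D_\phi$ is
ample relative to the Satake compactification, so that $a'M-D_\phi$ is ample
for $a'\gg0$. For $a>12$, the class $aM-D_\phi$ is then a positive combination
of a nef class and an ample one, and so is ample. The converse statements
follow from Lemma \ref{C1}.
\end{proof}

In order to move $\phi_V$ we must know when the rounding loses nothing. Recall
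that the \emph{relevant vectors} of a lattice are those $e$ for which $e/2$ is
the centre of a facet of the Voronoi cell. They generate the lattice, each is
shortest in its class modulo $2$, and two of them are proportional only if they
are equal up to sign.

\begin{proposition}\label{equality}
Suppose that $Q$ is definite, that $L\ne0$, and that
$\phi_V(Q)=\phi_V(Q/L)+12I(Q|L)$. Then $(X,Q)$ has an orthogonal direct summand
of rank $1$.
\end{proposition}

\begin{proof}
Use the notation of the proof of Proposition \ref{rounding}. By continuity,
\eqref{fibre} is an equality for every $x$. So for every $x$, every optimal
$Z'$ and almost every $y$, the point $Z$ is optimal, and its values lie on a
sphere. These values include every $(z',z'')$ such that $z'$ is a value of $Z'$
and
\begin{equation}\label{support}
z''-y-b(x-z')\ \text{ is in the interior of }\ F-F=2F.
\end{equation}

First take $x=0$, $Z'=0$ and $y$ small and general. By \eqref{support} the
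values of $Z$ include $0$ and every relevant vector $e$ of $L$ with $Q(y,e)>0$.
So there is $c\in L_\R$ with $2Q(c,e)=Q(e)$ for all these $e$. Fix a relevant
vector $e$. Choose two such points $y_\pm$ that are separated by $e^\perp$ but
by no other hyperplane orthogonal to a relevant vector. The difference of the
two centres is orthogonal to all relevant vectors except $\pm e$, and is not
orthogonal to $e$. Hence the relevant vectors are $\pm e_1,\dots,\pm e_h$ for
some basis $e_1,\dots,e_h$ of $L$. In this basis $F$ has volume
$\prod Q(e_i)/\det Q''$, and this volume is $1$. By the equality case of
Hadamard's inequality the $e_i$ are orthogonal, so that
$F=[-\frac12,\frac12]^h$.

Next let $e'$ be a relevant vector of $(X',Q')$. Take $x=e'/2$, and let $Z'$ be
$0$ or $e'$ with equal probability; this is optimal. For general $y$,
\eqref{support} shows that $Z$ takes two values $z_0,z_0+e_1$ over $0$ and two
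values $z_1,z_1+e_1$ over $e'$. A parallelogram inscribed in a sphere is a
rectangle. So $z_1-z_0$ is a lift of $e'$ to $X$ that is orthogonal to $e_1$.
These lifts and $e_1,\dots,e_h$ generate $X$, and therefore
$X=\Z e_1\oplus(X\cap e_1^\perp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Modulo $GL(X)$ there are finitely many cones, so the support functions form a
finite-dimensional vector space. By Lemma \ref{formulae}, $\phi_V$ is strictly
concave across every wall, so every $\phi$ near $\phi_V$ is concave. We show
that such a $\phi$ satisfies the hypothesis of Theorem \ref{main3} with
$a=12\phi(\xi^2)$.

For the rays of rank $1$ this is Lemma \ref{rays}(i). Let $Q$ be one of the
finitely many representatives of the other rays. Then $(\bar X,\bar Q)$ is not
an orthogonal direct sum, since the summands could be rescaled independently
without changing the Delaunay decomposition. By Lemma \ref{rays}(iii) it is
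enough to check that
$$\phi(Q)\le\phi(\bar Q/\bar L)+12\phi(\xi^2)\,I(\bar Q|\bar L)$$
for primitive $\bar L\subset\bar X$, where $\bar Q/\bar L$ is pulled back to
$X$. For $\bar L=0$ this is an identity. By Lemma \ref{rays}(iv), and since
$\phi\ge0$, it holds throughout a fixed neighbourhood of $\phi_V$ for all but
finitely many $\bar L$. The remaining inequalities are strict for $\phi_V$, by
Proposition \ref{equality}, and so persist near $\phi_V$.

With Lemma \ref{C1}, this shows that for $\phi$ near $\phi_V$ the class
$aM-D_\phi$ is nef exactly when its degree on $C_1$ is non-negative. Finally,
$M$ generates $\operatorname{Pic}(A_g)\otimes\Q$ \cite{M}, and by (c) every
$\Q$-Cartier divisor supported on the boundary is some $D_\phi$. So the linear
map $(a,\phi)\mapsto aM-D_\phi$ to $\NS(A_g^V)\otimes\R$ is surjective, and
hence open. The statements about $\overline{NE}$ follow by duality.
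\end{proof}

\begin{corollary}
Let $a>12$ be rational. Consider the graded ring whose part of degree $m$
consists of the Siegel modular forms
$\sum c(T)e^{2\pi i\langle T,\tau\rangle}$ of weight $am\in\Z$ such that
$\langle T,\cdot\rangle\ge m\phi_V$ whenever $c(T)\ne0$. This ring is finitely
generated over $\C$, and its $\operatorname{Proj}$ is $A_g^V$.
\end{corollary}

\begin{proof}
By (c), these forms are the sections of $m(aM-D_V)$, and $aM-D_V$ is ample.
\end{proof}

\begin{remark}
For $g=4$ there is one orbit of rays of rank greater than $1$, that of the root
lattice $D_4$. There $\phi_P,\phi_V,\phi_E$ take the values $4$, $22/5$ and
$9/2$. The nef cone found in \cite{HS} is the one spanned by $M$, $12M-D_P$ and
$12M-D_E$. So for $g=4$ the classes covered by Theorem \ref{main1} span the
whole cone.
\end{remark}

\section{The central cone compactification}

The curves of large slope that we use are $2$-torsion sections in the boundary.

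\begin{proof}[Proof of Theorem \ref{main4}]
Put $k=\lfloor(g-1)/8\rfloor$ and $r=8k$. By Lemma \ref{C1} we can assume that
$k\ge1$. Let $G$ be a Gram matrix of the even unimodular lattice $E_8^k$ and
put $q=G/2$. Let $L$ be spanned by the last $g-r$ basis vectors of $X$, and
regard $G^{-1}$ as a form on $X/L$.

If $T_1$ is half-integral and positive definite of size $r$, then
$\det(2T_1)\ge1$. So the inequality of arithmetic and geometric means gives
$\langle T_1,G^{-1}\rangle\ge r/2$, with equality only for $T_1=q$. Hence, for
every form on $X/L$ near $G^{-1}$, the minimum defining $\phi_C$ is attained
exactly at those $T$ whose upper left $r\times r$ block is $q$. So $G^{-1}$ is
in the relative interior of a cone $\sigma$ that spans the space of forms on
$X/L$.

Let $\beta\in\frac12\Z^r$ be half of a vector of norm $4$ in each copy of
$E_8$. A vector of norm $4$ is shortest in its class modulo $2E_8$, so
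$$\min_{z\in\Z^r}q(z-\beta)=k/2.$$
Fix a period matrix $\tau'$ of size $g-r-1$, and send a point $w$ of the upper
half plane to
$$\left[\begin{pmatrix}0&\beta&0\\ {}^t\beta&w&0\\0&0&\tau'\end{pmatrix}
\right]_\sigma .$$
The element
$\left(\begin{smallmatrix}a_0&b_0\\c_0&d_0\end{smallmatrix}\right)$
of $SL_2(\Z)\subset J_\sigma$ takes $(w,\beta)$ to $(w',(a_0-c_0w')\beta)$,
where $w'$ is the image of $w$. So we get a morphism to $\bA$ from the modular
curve $C$ of level $2n$. Since $\beta$ is real, the weight \eqref{weight} with
$T'=q\oplus0$ vanishes on $C^0$. Thus $\kappa=0$ in Proposition \ref{degree}.

Every cusp $p$ of $C$ has width $2n$. So in \eqref{local} we can take
$$Q_p=NG^{-1}+2n\,\ell^2,\qquad
\ell=x_{r+1}-c_0\sum_{i\le r}\beta_ix_i,$$
with $N$ large, and then $Q_p/L=NG^{-1}$. The integer $c_0$ is odd at two
thirds of the cusps.

Since $N$ is large, the minimum defining $\phi_C(Q_p)$ is attained at some $T$
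with upper left block $q$. Because $G$ is unimodular, the restrictions of such
$T$ to the first $r+1$ variables are exactly the forms
$$(u,y)\mapsto q(u+yz)+my^2,\qquad z\in\Z^r,\quad m\in\Z,\ m\ge1.$$
Therefore
$$\phi_C(Q_p)-\langle q,Q_p/L\rangle
=2n\Big(1+\min_{z\in\Z^r}q(z-c_0\beta)\Big).$$
This is $2n$ if $c_0$ is even and $2n(1+k/2)$ if $c_0$ is odd. So if $C$ has
$\nu$ cusps, then $D_{\phi_C}.C=2n\nu(1+k/3)$. On the other hand the
discriminant gives $M.C=2n\nu/12$. The ratio is $12+4k$.
\end{proof}

\section{Higher level}

Let $A_{g,n}^V$ be the second Voronoi compactification at level $n\ge3$. Let
$D_V^{(n)}$ be the sum of its boundary components, each weighted by the value
of $\phi_V$ at the primitive integral form on the corresponding ray.

\begin{theorem}
On $A_{g,n}^V$ the class $aM-D_V^{(n)}$ is nef exactly when $a\ge12/n$ and
ample exactly when $a>12/n$.
\end{theorem}

\begin{proof}
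The map to $A_g^V$ is finite, and by (c) it pulls $D_V$ back to $nD_V^{(n)}$.
Now apply Theorem \ref{main1}.
\end{proof}

For $g\le3$ the divisor $D_V^{(n)}$ is the reduced boundary, and this is
Hulek's theorem \cite{H}.

\end{document}
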